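\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\Large\bf
A short irrationality proof for certain Lambert series\\
using a symmetric double sum
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give an elementary proof of the theorem of Coussement and Smet that
\[
h^\pm=\sum_{k=1}^\infty\frac{q_1^k}{1\pm q^k},\qquad
q_1\in\mathbb Q\cap(0,1),\quad 1/q\in\{2,3,\dots\},
\]
is irrational, with the same rates of approximation and the same bound for
the irrationality measure. We write $h^\pm$ as a sum over a quadrant and
insert a polynomial weight that removes the first $n$ rows and columns. No
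orthogonal polynomials, $q$-binomial coefficients or hypergeometric
identities are needed. Their sharper theorem, for $q_1$ and $q$ powers of a
common base, follows from the same formula.
\end{abstract}

\section{Introduction}

The subject of this note is the pair of Lambert series
\begin{equation}\label{h}
h^\pm:=\sum_{k=1}^\infty\frac{q_1^k}{1\pm q^k},\qquad
q_1\in\mathbb Q,\quad 0<q_1<1,\quad q=1/p,\quad p\in\{2,3,\dots\}.
\end{equation}
The best known examples belong to the special case
\begin{equation}\label{special}
q_1=w^{-r_1},\quad q=w^{-r},\qquad w\in\{2,3,\dots\},\quad
r_1,r\in\mathbb N,\quad (r_1,r)=1.
\end{equation}
For $r_1=r=1$ one obtains $q$-analogues of the harmonic series and of
$\ln 2$, and $h^+$ with $r_1=1$, $r=2$ is a $q$-analogue of $\pi/4$.

The irrationality of the $q$-harmonic series is due to Erd\H{o}s
\cite{Erdos}. Borwein \cite{Bor1,Bor2} treated $\sum_k 1/(p^k+c)$ for
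rational $c\neq0$, which covers $h^-$. Further proofs and irrationality
measures are in \cite{AZ,BV,VA}. Coussement and Smet \cite{CS} settled the
whole family \eqref{h} quantitatively. Their proof uses the orthogonality,
norm and zeros of the little $q$-Jacobi polynomials. It also needs a
transformation from ${}_2\phi_1$ to ${}_3\phi_2$, to show that a large power
of $p$ is absent from the denominators.

Bundschuh and Zudilin \cite{BZ08} constructed hypergeometric approximations
to the more general series $\ell_p(x,z)=x\sum_k z^k/(p^k-x)$ and applied them
to $q$-multiplicatively dependent $x$ and $z$. By forming Hankel determinants
of these approximations, Zudilin \cite{Zu} proved irrationality for all
admissible rational $x,z$, without an explicit measure. Recently Koizumi and
Yokoi \cite{KY} obtained the approximants to $h^-$ in the case
\eqref{special} from a $q$-WZ pair, taking the estimates from \cite{CS}.

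Recall that the irrationality measure $\mu(\xi)$ of an irrational number
$\xi$ is the infimum of those $m$ for which $|\xi-a/b|>b^{-m}$ holds for all
integers $a$ and all large integers $b$. It is always at least $2$. We shall
use the following standard criterion.

\begin{lemma}\label{criterion}
Let $\xi$ be real and $\alpha,\beta>0$. If there are integers $a_n,b_n$ with
\[
\lim_{n\to\infty}|b_n\xi-a_n|^{1/n^2}=p^{-\beta},\qquad
\lim_{n\to\infty}|b_n|^{1/n^2}=p^{\alpha},
\]
then $\xi$ is irrational and $\mu(\xi)\le 1+\alpha/\beta$.
\end{lemma}

\begin{proof}
The numbers $\varepsilon_n=b_n\xi-a_n$ tend to $0$ and are nonzero for
$n\ge n_0$, say. This is impossible for rational $\xi$. Given $a/b$ with $b$
large, take the least $n\ge n_0$ with $|b\varepsilon_n|\le1/2$. Then
$p^{\beta n^2}=b^{1+o(1)}$. The number $b_n(b\xi-a)$ differs from
$b\varepsilon_n$ by an integer, so its absolute value is at least
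$|b\varepsilon_n|$. Hence
$|\xi-a/b|\ge|\varepsilon_n/b_n|=b^{-1-\alpha/\beta+o(1)}$.
\end{proof}

Our approximations come from the double sum
\[
\sum_{i,j\ge1}P_n(q^i)P_n(q^j)\,x^iz^jq^{ij},\qquad
P_n(T)=\prod_{k=1}^n(1-p^kT),\quad x=\mp1,\quad z=pq_1.
\]
In Section~\ref{sec:approx} we expand the two polynomials and sum geometric
series. This gives a linear form in $1$ and $h^\pm$ whose denominators can be
read off. In Section~\ref{sec:irr} we note that the first nonzero term of the
double sum dominates all the others, which gives both its size and its
nonvanishing. That completes the proof of the main theorem.
Section~\ref{sec:special} deals with the case \eqref{special}.

To state the results, put
\[
\eta^-:=1+\frac3{\pi^2},\qquad \eta^+:=1+\frac4{\pi^2}.
\]
With $\varpi$ running over primes, let
\[
\Pi_r:=\prod_{\varpi\mid r}\frac{\varpi^2}{\varpi^2-1},\quad
\rho_r:=\frac1r\prod_{\varpi\mid r}\frac{\varpi}{\varpi+1},\quad
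S_r:=\sum_{\substack{1\le l\le r\\(l,r)=1}}\frac1{l^2},\quad
S_r':=\sum_{\substack{r/2\le l\le r\\(l,r)=1}}\frac1{l^2},
\]
and
\[
\gamma^-(r):=\frac{3+6\Pi_rS_r-3\rho_r}{\pi^2},\qquad
\gamma^+(r):=\frac{4+6\Pi_rS_r}{\pi^2}
-\frac{1-(-1)^r}{2}\cdot\frac{2\rho_r+\Pi_rS_r'}{\pi^2}.
\]
These are the constants of \cite{CS}, where $q,p,r$ are called $q_2,p_2,r_2$.
The Euler product for $\zeta(2)$ shows that $\Pi_rS_r<\pi^2/6$, so
$\gamma^\pm(r)<\eta^\pm<3/2$. The next two statements contain Theorems~1.2
and~1.3 of \cite{CS}.

\begin{theorem}\label{main}
The numbers $h^\pm$ in \eqref{h} are irrational, and there are integers
$a_n,b_n$, depending on the sign, for which
\[
\lim_{n\to\infty}|b_nh^\pm-a_n|^{1/n^2}=p^{\eta^\pm-3/2}<1,\qquad
\lim_{n\to\infty}|b_n|^{1/n^2}=p^{\eta^\pm+3/2}.
\]
\end{theorem}

\begin{theorem}\label{mainspecial}
In the case \eqref{special}, Theorem~\ref{main} holds with $\eta^\pm$
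replaced by
\[
\tau^-(r):=\frac{3+3\Pi_rS_r}{\pi^2},\qquad
\tau^+(r):=\frac{4+3\Pi_rS_r}{\pi^2}+
\begin{cases}0,&r=1,\\ 1/3,&r\ge2.\end{cases}
\]
One has $\tau^\pm(r)\le\gamma^\pm(r)$, with strict inequality for $r\ge2$.
\end{theorem}

By Lemma~\ref{criterion}, the bounds of \cite[Corollary~1.5]{CS} follow.

\begin{corollary}\label{measure}
We have $\mu(h^-)\le 6\pi^2/(\pi^2-6)$ and $\mu(h^+)\le 6\pi^2/(\pi^2-8)$. In
the case \eqref{special},
\[
\mu(h^\pm)\le\frac6{3-2\tau^\pm(r)}\le\frac6{3-2\gamma^\pm(r)}.
\]
\end{corollary}

\begin{remark}
The linear forms themselves are not new. Up to normalization they are those
of \cite{BZ08}, as we explain in Section~\ref{sec:final}. The double series
for $\ell_p(x,z)$, its symmetry and its functional equation are also known,
see \cite[Section~1]{Zu}. Our contribution is to work throughout with the
weighted double sum, which makes the special function theory unnecessary. The
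idea of treating a product of two polynomials one monomial at a time is
borrowed from Beukers' double integrals \cite{Beukers}.
\end{remark}

\section{Rational approximation}\label{sec:approx}

\subsection{A weighted double sum}

Let $x,z$ be real with $0<|x|,|z|<p$. For integers $a,b\ge0$ put
\[
F_{a,b}:=\sum_{i,j\ge1}x^iz^jq^{ij+ai+bj},\qquad F:=F_{0,0}.
\]
These series converge absolutely, because $ij\ge i+j-1$.

\begin{lemma}
For all $a,b\ge0$,
\begin{equation}\label{Fab}
F_{a,b}=\Bigl(\frac{p^a}{x}\Bigr)^{b}z^{-a}
\Bigl(F-\sum_{k=1}^a\frac{xz^k}{p^k-x}\Bigr)
-\sum_{k=1}^b\Bigl(\frac{p^a}{x}\Bigr)^{b-k}\frac{z}{p^k-z}.
\end{equation}
\end{lemma}

\begin{proof}
The terms of $F_{a,b}$ with $j=1$ form a geometric series with sum
$zq^b\,x/(p^{a+1}-x)$. The terms with $j\ge2$ add up to $zq^bF_{a+1,b}$. This
gives the first of the relations
\[
F_{a+1,b}=\frac{p^b}{z}F_{a,b}-\frac{x}{p^{a+1}-x},\qquad
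F_{a,b+1}=\frac{p^a}{x}F_{a,b}-\frac{z}{p^{b+1}-z},
\]
and the second follows by symmetry. Use the first to pass from $F_{0,0}$ to
$F_{a,0}$, and then the second to reach $F_{a,b}$.
\end{proof}

Now write
\[
P_n(T):=\prod_{k=1}^n(1-p^kT)=\sum_{a=0}^nc_aT^a,
\]
where the $c_a$ are integers depending on $n$, and define
\begin{equation}\label{R}
R_n:=\sum_{i,j\ge1}P_n(q^i)P_n(q^j)\,x^iz^jq^{ij}
=\sum_{a,b=0}^nc_ac_bF_{a,b}.
\end{equation}
Substituting \eqref{Fab}, we get $R_n=B_nF-A_n$ with
\begin{align}
B_n&=\sum_{a,b=0}^nc_ac_b\,p^{ab}x^{-b}z^{-a}
=\sum_{a=0}^nc_az^{-a}P_n(p^a/x),\label{B}\\
A_n&=\sum_{1\le k\le a\le n}c_az^{k-a}\frac{x}{p^k-x}\,P_n(p^a/x)
+\sum_{1\le k\le b\le n}c_bx^{k-b}\frac{z}{p^k-z}\,P_n(p^{b-k}).\label{A}
\end{align}

\subsection{Integer linear forms in $1$ and $h^\pm$}

From now on
\[
x=\mp1,\qquad z=pq_1=s/t,\quad s,t\in\mathbb N.
\]
Summing over $i$ first gives $F=x\sum_{j\ge1}q_1^j/(1-xq^j)=xh^\pm$.

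\begin{lemma}\label{integers}
Let $L_n,M_n$ be positive integers such that
\begin{equation}\label{LM}
\frac{L_n}{p^k-x}\in\mathbb Z,\qquad \frac{M_nz}{p^k-z}\in\mathbb Z
\qquad(1\le k\le n),
\end{equation}
and put $e_n:=s^nL_nM_n$. Then $a_n:=e_nA_n$ and $b_n:=xe_nB_n$ are integers,
and $b_nh^\pm-a_n=e_nR_n$.
\end{lemma}

\begin{proof}
The values of $P_n$ in \eqref{B} and \eqref{A} are integers. So are $x^{-m}$
and $s^nz^{-m}$ for $0\le m\le n$. The remaining fractions are cleared by
\eqref{LM}. The last identity follows from $F=xh^\pm$.
\end{proof}

\section{Irrationality of $h^\pm$}\label{sec:irr}

\subsection{Asymptotic behaviour of $R_n$ and $B_n$}

Each of these two sums is dominated by a single term.

\begin{lemma}\label{size}
As $n\to\infty$ we have $|R_n|=p^{-n^2+O(n)}$ and $|B_n|=p^{2n^2+O(n)}$. In
particular, $R_n\ne0$ for large $n$.
\end{lemma}

\begin{proof}
We have $P_n(q^i)=0$ for $1\le i\le n$, and $\kappa\le P_n(q^i)\le1$ for
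$i>n$, where $\kappa:=\prod_{k\ge1}(1-q^k)>0$. Put $i=n+1+u$ and $j=n+1+v$ in
\eqref{R}:
\begin{equation}\label{shifted}
\frac{R_n}{(xz)^{n+1}q^{(n+1)^2}}
=\sum_{u,v\ge0}P_n(q^{n+1+u})P_n(q^{n+1+v})\,(qx)^u(qz)^vq^{uv+n(u+v)}.
\end{equation}
The term $u=v=0$ lies between $\kappa^2$ and $1$. Every other term is at most
$q^{n(u+v)}$ in absolute value, so together they contribute $O(q^n)$. This
proves the first claim.

Next, $|c_n|=p^{n(n+1)/2}$, so the term $a=b=n$ of the double sum in
\eqref{B} has absolute value $p^{2n^2+n}z^{-n}$. For any other pair $(a,b)$
put $m=2n-a-b\ge1$. Since $ab\le n(a+b)/2=n^2-nm/2$ and $0<z<p$, we have for
$n\ge2$
\[
\frac{p^{ab}z^{-a}}{p^{n^2}z^{-n}}\le p^{(1-n/2)m}\le p^{1-n/2}.
\]
Moreover $\sum_a|c_a|=\prod_{k=1}^n(1+p^k)=O(|c_n|)$. Thus the other terms
add up to $O(p^{-n/2})$ times the term $a=b=n$, and the second claim follows.
\end{proof}

\subsection{Asymptotic behaviour of $e_n$}

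Since $z/(p^k-z)=s/(tp^k-s)$, we may take
\begin{equation}\label{M}
M_n=\prod_{k=1}^n(tp^k-s)=p^{n^2/2+O(n)}.
\end{equation}

\begin{remark}
Irrationality follows already at this point. As $p^k\pm1$ divides
$p^{3k}\pm1$, the product $L_n=\prod_{n/3<k\le n}(p^k\pm1)=p^{4n^2/9+O(n)}$
satisfies \eqref{LM}. Then $0<|b_nh^\pm-a_n|=p^{-n^2/18+O(n)}$ for large $n$.
Truncated products of this kind were used by Borwein \cite{Bor1,Bor2}.
\end{remark}

To reach the constants $\eta^\pm$ we make the usual choice of $L_n$, in terms
of the cyclotomic polynomials $\Phi_d$. The estimate required is classical
(compare \cite[Lemma~2]{VA} and \cite[Section~4.1]{CS}), and we recall its
proof.

\begin{lemma}\label{mertens}
For fixed integers $w\ge2$, $m\ge1$ and $c$ with $(c,m)=1$,
\[
\sum_{\substack{d\le y\\ d\equiv c\ (\mathrm{mod}\ m)}}\log_w\Phi_d(w)
\sim\frac{3\Pi_m}{\pi^2m}\,y^2,\qquad y\to\infty.
\]
\end{lemma}

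\begin{proof}
Let $\mu_0$ be the M\"obius function. Inverting
$w^k-1=\prod_{d\mid k}\Phi_d(w)$ gives
$\log_w\Phi_d(w)=\sum_{ef=d}\mu_0(e)(f+O(1))$. In our sum only $e\le y$
coprime to $m$ occur, and for each such $e$ the variable $f\le y/e$ runs
through one residue class modulo $m$. So the sum equals
\[
\sum_{e\le y,\ (e,m)=1}\mu_0(e)\Bigl(\frac{y^2}{2me^2}+O\Bigl(\frac ye\Bigr)\Bigr).
\]
It remains to use $\sum_{(e,m)=1}\mu_0(e)/e^2=6\Pi_m/\pi^2$.
\end{proof}

For $h^-$ take $L_n=\prod_{d\le n}\Phi_d(p)$. For $h^+$ take the product of
the $\Phi_d(p)$ over all even $d\le2n$. The latter satisfies \eqref{LM}
because $p^k+1$ is the product of the $\Phi_d(p)$ with $d\mid2k$, $d\nmid k$.
By Lemma~\ref{mertens} with $m=1$ and $m=2$, the sum of $\log_p\Phi_d(p)$ is
asymptotic to $3y^2/\pi^2$ over all $d\le y$ and to $2y^2/\pi^2$ over the odd
ones. Over the even ones it is therefore asymptotic to $y^2/\pi^2$. For both
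signs we obtain
\begin{equation}\label{L}
L_n=p^{(\eta^\pm-1+o(1))n^2}.
\end{equation}

\subsection{Proof of Theorem~\ref{main}}

Take $a_n,b_n$ from Lemma~\ref{integers}. By \eqref{M} and \eqref{L},
$e_n=p^{(\eta^\pm-1/2+o(1))n^2}$. Lemma~\ref{size} then gives
\[
|b_nh^\pm-a_n|=e_n|R_n|=p^{(\eta^\pm-3/2+o(1))n^2},\qquad
|b_n|=e_n|B_n|=p^{(\eta^\pm+3/2+o(1))n^2}.
\]
Since $\eta^\pm<3/2$, Lemma~\ref{criterion} shows that $h^\pm$ is irrational.
\qed

\section{Sharper estimates in the special case \eqref{special}}
\label{sec:special}

We keep the same linear forms and the same $L_n$. We choose a smaller $M_n$
and cancel a common factor of $a_n$ and $b_n$.

\subsection{A smaller multiple and a common factor}

The multiple in the next lemma is essentially the one used in \cite{CS},
where it is credited to Matala-aho and Pr\'evost.

\begin{lemma}\label{smallM}
In the case \eqref{special}, condition \eqref{LM} can be met with
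$M_n=p^{(\sigma+o(1))n^2}$, where $\sigma:=3\Pi_rS_r/\pi^2$.
\end{lemma}

\begin{proof}
Here $z/(p^k-z)=1/(w^{r(k-1)+r_1}-1)$. So we may take $M_n=\prod_d\Phi_d(w)$,
where $d$ runs over the positive integers having a positive multiple
$N\le rn+r_1$ with $N\equiv r_1\pmod r$. All these $d$ are coprime to $r$.

For $d$ coprime to $r$, the least positive multiple of $d$ congruent to $r_1$
is $ld$, for a unique $l$ with $1\le l\le r$ and $(l,r)=1$. Our set of $d$ is
thus the disjoint union, over these $l$, of the sets
\[
\{\,d\le(rn+r_1)/l\ :\ ld\equiv r_1\ (\mathrm{mod}\ r)\,\}.
\]
Lemma~\ref{mertens} gives
$\log_wM_n\sim\sum_l\frac{3\Pi_r}{\pi^2r}(rn/l)^2=r\sigma n^2$, and $p=w^r$.
\end{proof}

Cancelling cyclotomic factors is a familiar device, see for instance
\cite{BZ07}. Savings related to the following one were observed by computer
in \cite[Section~5]{CS}. The lemma does not require \eqref{special}.

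\begin{lemma}\label{common}
The integers $a_n,b_n$ of Lemma~\ref{integers} have a common divisor
$G_n=p^{gn^2+O(n)}$, where $g=1/2$ if $x=1$ or if $1/q_1$ is a power of $p$,
and $g=1/6$ otherwise.
\end{lemma}

\begin{proof}
By \eqref{B} and \eqref{A}, $a_n$ and $b_n$ are integer combinations of the
numbers $P_n(p^m)$ and $P_n(p^m/x)$ with $m\ge0$. For $\epsilon=\pm1$, the
number $P_n(\epsilon p^m)$ is the value at $X=p$ of
\[
\prod_{k=m+1}^{m+n}(1-\epsilon X^k).
\]
Now $\Phi_d(X)$ divides $1-X^k$ when $k\equiv0\pmod d$. For even $d$ it
divides $1+X^k$ when $k\equiv d/2\pmod d$. Each residue class modulo $d$
contains at least $\lfloor n/d\rfloor$ of any $n$ consecutive integers. The
$\Phi_d$ are monic, have integer coefficients and have no roots in common, so
\begin{align*}
G_n'&:=\prod_{d}\Phi_d(p)^{\lfloor n/d\rfloor}=\prod_{k=1}^n(p^k-1)
&&\text{divides every }P_n(p^m),\\
G_n''&:=\prod_{d\text{ even}}\Phi_d(p)^{\lfloor n/d\rfloor}
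=\prod_{k=1}^n\frac{p^k-1}{p^{k'}-1}
&&\text{divides every }P_n(\pm p^m).
\end{align*}
Here $k'$ is the largest odd divisor of $k$. Sorting $k$ by its power of $2$
gives
\[
\sum_{k\le n}k'=\sum_{j\ge0}\Bigl(\frac{n^2}{4^{j+1}}+O\Bigl(\frac n{2^j}\Bigr)\Bigr)
=\frac{n^2}3+O(n).
\]
Hence $G_n'=p^{n^2/2+O(n)}$ and $G_n''=p^{n^2/6+O(n)}$. We can always take
$G_n=G_n''$, and for $x=1$ we can take $G_n=G_n'$.

Finally, $F$, $R_n$ and $B_n$ are symmetric in $x$ and $z$, and hence so is
$A_n$. Interchanging $x$ and $z$ in \eqref{B} and \eqref{A} shows that
$a_n,b_n$ are also integer combinations of the numbers $P_n(p^m)$ and
$P_n(p^m/z)$ with $m\ge0$. If $1/q_1=p^{r_1}$, then $p^m/z=p^{m+r_1-1}$, so
we can again take $G_n=G_n'$.
\end{proof}

\subsection{Proof of Theorem~\ref{mainspecial}}

Take $M_n$ from Lemma~\ref{smallM} and use the integers $a_n/G_n$ and
$b_n/G_n$. In Lemma~\ref{common} we have $g=1/6$ for $h^+$ with $r\ge2$, and
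$g=1/2$ in all other cases. By \eqref{L},
\[
\lim_{n\to\infty}\frac{\log_p(e_n/G_n)}{n^2}
=\eta^\pm-1+\sigma-g=\tau^\pm(r)-\frac12.
\]
The two limits now follow from Lemma~\ref{size}, as before.

It remains to compare the constants. For the lower sign,
$\pi^2(\gamma^-(r)-\tau^-(r))=3(\Pi_rS_r-\rho_r)$, which is zero for $r=1$ and
positive for $r\ge2$. For the upper sign, $\gamma^+(1)=\tau^+(1)=7/\pi^2$.
For $r\ge2$ we must show that
\[
\Delta_r:=3\Pi_rS_r-\frac{1-(-1)^r}{2}\,(2\rho_r+\Pi_rS_r')>\frac{\pi^2}3.
\]
If $r$ is even, then $\Delta_r\ge3\Pi_r\ge4$. Direct computation gives
$\Delta_3=55/16$. If $r\ge5$ is odd, the terms $l=1,2$ occur in $S_r$ but not
in $S_r'$, so $\Delta_r\ge15/4-2/5=67/20$. All three values exceed
$10/3>\pi^2/3$.
\qed

\section{Final remarks}\label{sec:final}

Applying Lemma~\ref{common} to the sequences of Theorem~\ref{main} lowers
$\eta^-$ by $1/2$ and $\eta^+$ by at least $1/6$. For every rational
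$q_1\in(0,1)$ we therefore have
\[
\mu(h^-)\le\frac{3\pi^2}{\pi^2-3}<4.32,\qquad
\mu(h^+)\le\frac{9\pi^2}{2\pi^2-12}<11.48,
\]
in place of the values $15.30\ldots$ and $31.67\ldots$ in
Corollary~\ref{measure}. The first of these is the known bound of Bundschuh
and V\"a\"an\"anen \cite{BV}, see also \cite[Theorem~3]{VA}. For particular
constants in the family \eqref{special}, sharper measures than ours are known
\cite{BZ07,VA}.

We also record the link with \cite{BZ08}, which was not used above. Write
$(y;q)_n=\prod_{k=0}^{n-1}(1-yq^k)$. Summing over $u$ in \eqref{shifted} by
the $q$-binomial theorem gives
\[
R_n=q^{(n+1)^2}(q;q)_n\,I_n,\qquad
I_n=(xz)^{n+1}\sum_{v\ge0}
\frac{(q^{v+1};q)_n\,q^{(n+1)v}z^v}{(xq^{n+1+v};q)_{n+1}}.
\]
This $I_n$ is the series of Bundschuh and Zudilin, in the form given in
\cite[Section~3]{Zu}.

The assumption $x=\pm1$ matters because it makes $L_n$ small. For arbitrary
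rational $x$, the obvious choices of $L_n$ and $M_n$ both have size
$p^{n^2/2+O(n)}$, and their product just cancels the decay of $R_n$. The
argument therefore does not recover the general qualitative theorem of
\cite{Zu}.

\end{document}
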